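# The Maslov numbers of Lagrangian surfaces in K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal Maslov number of every closed connected Lagrangian surface in a Kähler K3 surface. It is 0 if the surface is orientable and homologically essential, 2 if it is orientable and nullhomologous, and 1 if it is non-orientable. In particular, the analogue of Audin's conjecture holds for nullhomologous tori in K3 surfaces. The vanishing statement holds in every genus and in every closed symplectic 4-manifold with torsion first Chern class.

## 1. Introduction

Throughout, $(X,\omega)$ is a closed connected symplectic 4-manifold and $L\subset X$ is a closed connected embedded Lagrangian surface. Its Maslov class $\mu_L\in H^2(X,L;\mathbb Z)$ is the first Chern class of $(\det_{\mathbb C}TX)^{\otimes2}$ relative to the trivialization given by $(\det_{\mathbb R}TL)^{\otimes 2}$.

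Suppose $\Omega$ trivializes the canonical bundle. The squared phase of $\Omega|_L$ defines a class $m_L\in H^1(L;\mathbb Z)$, with $\mu_L(D)=m_L(\partial D)$ and $m_L\equiv w_1(L)\pmod 2$. For orientable $L$ we write $m_L=2\alpha_L$. If $X$ is simply connected, the divisibility $N_L\geq 0$ of $m_L$ is the minimal Maslov number, with $N_L=0$ meaning $m_L=0$.

### Previous results

Answering a question of Seidel, Sheridan and Smith [SS1] proved that for certain Kähler forms on a K3 surface every Maslov-zero Lagrangian torus has non-zero primitive homology class. Entov and Verbitsky [EV] extended this to all Kähler forms.

Smirnov [Sm] considered tori in a symplectic homotopy K3 surface with $c_1=0$, and proved:

1. if $[L]\neq0$, then $\alpha_L=0$;
2. if $[L]\equiv 0\pmod 2$, then $\alpha_L\not\equiv0\pmod 2$.

These are the strongest earlier results I know of. They concern only tori, and they leave open the values $N_L=6,10,14,\dots$ for a nullhomologous torus. By comparison, tori in $\mathbb C^n$ have minimal Maslov number 2. This was Audin's conjecture, proved by Viterbo and Polterovich for $n=2$ and by Cieliebak and Mohnke [CM] in general.

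### New results

**Theorem A.** *Suppose $c_1(X)$ is torsion. If $L$ is orientable and $[L]\ne0$ in $H_2(X;\mathbb R)$, then $\mu_L$ vanishes on $H_2(X,L;\mathbb Z)$.*

Since $[L]^2=-\chi(L)$, this applies to every orientable Lagrangian other than a torus. It extends Smirnov's statement (1) to all genera and removes the hypothesis on the homotopy type of $X$.

**Theorem B.** *Let $X$ be a K3 surface or a complex 2-torus, with any Kähler form, and let $\Omega$ be a holomorphic volume form. If $m_L\neq0$, then some class in $\pi_2(X,L)$ has Maslov index 1 or 2.*

Here $L$ need not be orientable.

**Theorem C.** *Let $X$ be a K3 surface with any Kähler form. Then*
$$
N_L=\begin{cases}0&\text{if $L$ is orientable and }[L]\neq0,\\ 2&\text{if $L$ is orientable and }[L]=0,\\ 1&\text{if $L$ is non-orientable.}\end{cases}
$$

Combined with the primitivity theorem of [EV], this gives the optimal form of Smirnov's theorem for Kähler forms.

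**Corollary D.** *For a Lagrangian torus in a Kähler K3 surface, exactly one of $[L]\in H_2(X;\mathbb Z)$ and $\alpha_L\in H^1(L;\mathbb Z)$ is non-zero, and that class is primitive. Hence, for every integer $k\ge2$, exactly one of them vanishes modulo $k$.*

Smirnov's theorem gives the case $k=2$. Our improvement of his statement (2), unlike that of (1), needs the Kähler hypothesis. To my knowledge, no non-Kähler symplectic homotopy K3 surface with $c_1=0$ is known.

### Method

For Theorem A we make $L$ symplectic with each of its two orientations, and compare the two resulting forms on one symplectic sum. The use of both orientations goes back to McMullen and Taubes [MT].

For Theorem B, a counterexample would define a 2-periodic complex on the mirror surface. This complex has two first-order deformations whose product is non-zero by Floer theory. One deformation comes from the grading and the other from a derivation of the coefficient field. We show that on a smooth surface such a product must vanish.

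## 2. Proof of Theorem A

We use the following theorem of Taubes [Ta]. Let $(M,\tau)$ be a closed symplectic 4-manifold with $b^+>1$ and canonical spin$^c$ structure $\mathfrak s_\tau$. Then $SW(\mathfrak s_\tau)=\pm1$. Moreover, if $SW(\mathfrak s_\tau+e)\neq0$ and $e\cdot[\tau]=0$, then $e=0$.

Orient $L$ and let $g$ be its genus. If $g=0$, then $H^2(X,L;\mathbb R)$ injects into $H^2(X;\mathbb R)$ and $\mu_L$ maps to $2c_1(X)=0$. So assume $g\geq1$.

**Step 1: two forms that agree near $L$.** Since $[L]\neq0$, there is a closed 2-form $\eta$ on $X$ that restricts to a positive area form on $L$. Choose $s>0$ so that $\omega+t\eta$ is symplectic for $|t|\le s$, and put
$$\sigma_0=\omega+s\eta,\qquad \sigma'=-\omega+s\eta .$$

These forms induce the same orientation of $X$ and the same area form on $L$. Their symplectic normal bundles are both identified with the oriented plane bundle $TX|_L/TL$, so they are isomorphic by a positive rescaling. The symplectic neighbourhood theorem and uniqueness of tubular neighbourhoods give an isotopy $f_t$ of $X$, with $f_0=\mathrm{id}$ and fixing $L$ pointwise, such that $\sigma_1=f_1^*\sigma'$ equals $\sigma_0$ near $L$.

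Choose compatible almost complex structures $J_0,J_1$ that agree near $L$. The line bundle $\det(TX,J_0)\otimes\det(TX,J_1)^{-1}$ is then trivialized near $L$. Let $\delta\in H^2(X,L;\mathbb R)$ be its relative Chern class.

**Step 2: $\delta=\mu_L$.** Call a 2-form *admissible* if it is non-degenerate, induces the given orientation of $X$, and is non-negative on $TL$.

At a point of $L$, the admissible forms make up a contractible set. To see this, take an oriented basis whose first two vectors form an oriented basis of $TL$. Write a form as $A\,e^1\wedge e^2+B\,e^3\wedge e^4$ plus mixed terms with $2\times2$ coefficient matrix $P$. Admissibility means $A\ge0$ and $AB>\det P$. Increase $B$ to $\max(B,1)$, then increase $A$ to $\max(A,|\det P|+1)$, then scale $P$ to zero. This deforms the set within itself into the convex subset $\{A,B>0,\ P=0\}$.

Consequently, the determinant lines of any two admissible forms on $X$ are identified over $L$, canonically up to homotopy. The resulting relative Chern class is invariant under deformations through admissible forms. By construction, $(\sigma_0,\sigma_1)$ deforms in this way to $(\omega,-\omega)$.

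For the pair $(\omega,-\omega)$ use $J$ and $-J$, so that the line bundle is $\det(TX,J)^{\otimes2}$. Along $L$, let $\omega_L$ be the self-dual part of the Riemannian area form of $TL$, for the metric $\omega(\cdot,J\cdot)$. The identification over $L$ is given by the admissible path
$$\cos t\;\omega+\sin t\;\omega_L,\qquad 0\le t\le\pi.$$
This path is invariant under the structure group $SO(2)$ of $TX|_L=TL\otimes\mathbb C$. The resulting trivialization is therefore a constant multiple of $(e_1\wedge e_2)^{\otimes2}$, where $e_1,e_2$ is an orthonormal frame of $TL$. This is the trivialization that defines $\mu_L$.

**Step 3: a symplectic sum.** Choose a simply connected Kähler surface $Z$ containing a smooth connected curve $\Sigma$ of genus $g$ and square $2-2g=-[L]^2$, as follows.

- If $g=1$, take a smooth fibre in an elliptic K3 surface.
- If $g\geq2$, take a smooth curve of bidegree $(2,g+1)$ in $\mathbb{CP}^1\times\mathbb{CP}^1$ and blow up $6g+2$ points on it.

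In both cases $[\Sigma]^\perp$ contains a class of positive square.

Remove small standard tubular neighbourhoods of $L$ and $\Sigma$, the first lying inside the region where $\sigma_0=\sigma_1$ and $J_0=J_1$. Call the complements $X^\circ$ and $Z^\circ$. Rescale the form on $Z$ so that the symplectic reductions of the two boundary circle bundles have equal area. The symplectic sum [Go, MW] then gives a closed manifold
$$M=X^\circ\cup Z^\circ$$
with symplectic forms $\tau_0,\tau_1$. They satisfy $\tau_i|_{X^\circ}=\sigma_i$ and agree on a neighbourhood of $Z^\circ$.

Since $[\omega]\cdot[L]=0$ and $[\omega]^2>0$, the piece $X^\circ$ carries a real homology class of positive square. So does $Z^\circ$. Hence $b^+(M)\ge2$.

Consider the map
$$j:H^2(X,L;\mathbb R)\cong H^2(M,Z^\circ;\mathbb R)\longrightarrow H^2(M;\mathbb R).$$
We have $H^1(Z^\circ;\mathbb R)=0$, because $Z$ is simply connected and $[\Sigma]\neq0$. So $j$ is injective. By construction,
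$$c_1(\tau_0)-c_1(\tau_1)=j(\delta).$$

**Step 4: Taubes's theorem.** Represent $\delta$ by a closed form supported in the interior of $X^\circ$. Then
$$j(\delta)\cdot[\tau_0]=\int_X\delta\wedge\sigma_0=2c_1(X,\omega)\cdot[\sigma_0]=0 .$$
Write $\mathfrak s_{\tau_1}=\mathfrak s_{\tau_0}+e$. In real cohomology $2e=-j(\delta)$, so $e\cdot[\tau_0]=0$. Since $SW(\mathfrak s_{\tau_1})\neq0$, Taubes's theorem gives $e=0$. Thus $j(\delta)=0$, and so $\mu_L=\delta=0$ in $H^2(X,L;\mathbb R)$. ∎

## 3. Periodic complexes on a surface

For a field $k$, let $\Lambda_k$ be the Novikov field of series $\sum c_iT^{\lambda_i}$ with $c_i\in k$, $\lambda_i\in\mathbb R$ and $\lambda_i\to\infty$. Put
$$\Lambda=\Lambda_{\mathbb C}\ \subset\ K=\Lambda_{\mathbb C(w)}\ \subset\ R=K[z^{\pm1}],\qquad \deg w=0,\quad\deg z=2 .$$
Graded $R$-modules are equivalent to $\mathbb Z/2$-graded $K$-vector spaces. The usual theory of $A_\infty$-categories over a field [Se1, Chapter I] therefore applies over $R$.

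Let $Y$ be a smooth projective surface over $\Lambda$. Let $\mathcal A$ be a $\mathbb Z$-graded $A_\infty$-category over $\Lambda$ with finitely many objects, whose split-closed triangulated envelope is quasi-equivalent to $D^b\mathrm{Coh}(Y)$. Write $\mathcal A_K$ and $\mathcal A_R$ for the extensions of scalars, and $D(-)$ for the derived category of all right modules.

Derived Morita theory [BV, §3.1] gives
$$D(\mathcal A)\simeq D(\mathrm{QCoh}\,Y),\qquad D(\mathcal A_K)\simeq D(\mathrm{QCoh}\,Y_K).$$
The equivalences are $\mathrm{RHom}$ from a perfect generator and from its pullback along $p:Y_K\to Y$. By adjunction, restriction of scalars corresponds to $p_*$.

The next proposition is a variant of the ghost lemma (compare [Chr]).

**Proposition 3.1.** *Let $E''\xrightarrow{v}E'\xrightarrow{u}E$ be morphisms in $D(\mathcal A_R)$. Suppose that, under restriction of scalars, $u$ becomes zero in $D(\mathcal A_K)$ and $v$ becomes zero in $D(\mathcal A)$. Then $uv=0$.*

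*Proof.* Let $U:D(\mathcal A_R)\to D(\mathrm{QCoh}\,Y_K)$ be restriction of scalars, and write $\mathcal H^i(F)=\mathcal H^i(UF)$. Multiplication by $z$ gives natural isomorphisms $\mathcal H^i\cong\mathcal H^{i+2}$. A morphism in $D(\mathcal A_R)$ is therefore invertible if it is invertible on $\mathcal H^0$ and $\mathcal H^1$.

Since $p$ is affine, $p_*$ is exact and faithful on quasi-coherent sheaves. The hypothesis on $v$ thus implies
$$\mathcal H^i(v)=0\quad\text{for all }i.\tag{1}$$

The functor $U$ has the right adjoint $C=\mathrm{Hom}_K(R,-)$, and $UCM=\prod_{k\in\mathbb Z}M[2k]$. If $M$ is a bounded complex of sheaves, the corresponding module has bounded cohomology, so this product equals the direct sum. Hence
$$\mathcal H^i(CM)=\bigoplus_{j\equiv i\ (2)}\mathcal H^j(M).\tag{2}$$
If $f:UF\to M$ has adjoint $f^\sharp:F\to CM$, then the component of $\mathcal H^i(f^\sharp)$ in the summand $j=i$ is $\mathcal H^i(f)$.

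We also use that $\mathrm{Hom}(M,I[-i])=\mathrm{Hom}(\mathcal H^iM,I)$ for every complex $M$ and every injective quasi-coherent sheaf $I$.

*Claim.* If $Q\in D(\mathcal A_R)$ has injective cohomology sheaves, then $u'v=0$ for every $u':E'\to Q$.

Put $I=\mathcal H^0(Q)\oplus\mathcal H^1(Q)[-1]$. The identity maps of these two sheaves define a morphism $UQ\to I$. By (2), its adjoint $Q\to CI$ is an isomorphism. Thus, naturally in $F$,
$$\mathrm{Hom}(F,Q)=\bigoplus_{i=0,1}\mathrm{Hom}(\mathcal H^iF,\mathcal H^iQ).$$
The claim now follows from (1).

It remains to factor $u$ through such an object. As $Y_K$ is regular of dimension two, there are injective resolutions
$$0\to\mathcal H^i(E)\to I_i^0\to I_i^1\to I_i^2\to0\qquad(i=0,1).$$
Let $M_i$ be the complex $I_i^0\to I_i^1$ in degrees $i,i+1$. The inclusion of $\mathcal H^i(E)$ defines a morphism $UE\to I_i^0[-i]$, whose composite with the map to $I_i^1[-i]$ vanishes. It therefore lifts to $f_i:UE\to M_i$, and $\mathcal H^i(f_i)$ is an isomorphism.

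Set $f=(f_0,f_1)$ and form a triangle
$$Q\longrightarrow E\xrightarrow{\ f^\sharp\ }C(M_0\oplus M_1)\longrightarrow Q[1].$$
For $i=0,1$, formula (2) identifies $\mathcal H^i(f^\sharp)$ with a map
$$\mathcal H^i(E)\to\mathcal H^i(M_i)\oplus I^2_{1-i}$$
whose first component is invertible. This map is a monomorphism with cokernel isomorphic to $I^2_{1-i}$. So $Q$ has injective cohomology sheaves.

Finally, $f^\sharp u$ is adjoint to $f\circ U(u)=0$. Hence $u$ factors through $Q$, and the claim gives $uv=0$. ∎

## 4. Theorem B for two model manifolds

### 4.1. Results used

We use Seidel's Fukaya category $\mathcal F(X)$ of a Calabi–Yau surface over $\Lambda$ [Se2]. Its objects are closed graded spin Lagrangians $G$, each with a compatible almost complex structure $J_G$ admitting no non-constant holomorphic spheres and no non-constant holomorphic discs on $G$. Perturbation data are domain-dependent and equal $J_G$ along boundary components labelled $G$.

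For the open-closed map $\mathcal{OC}$, the unital closed-open map $\mathcal{CO}$ and the Cardy relation in this setting, see [SS2, §2.5]. Their construction by classical transversality methods is that of [Ab1] and [Sh, §2].

In this section $(X,\omega)$ is one of the following:

- the mirror quartic K3 surface with a generic ambient Kähler form, as in [SS1, SS2];
- the standard symplectic $T^4$, with constant $\Omega$.

**Theorem 4.1 (known).** *There are a smooth projective surface $Y$ over $\Lambda$ and a full subcategory $\mathcal A\subset\mathcal F(X)$ with finitely many objects such that:*

1. *the split-closed triangulated envelope of $\mathcal A$ is quasi-equivalent to $D^b\mathrm{Coh}(Y)$;*
2. *the image of $\mathcal{OC}:HH_*(\mathcal A)\to H^{*+2}(X;\Lambda)$ contains $1$.*

Part 1 is homological mirror symmetry, due to Sheridan–Smith [SS2, Theorem C] and Abouzaid–Smith [AS] respectively. It implies that $\mathcal A$ is homologically smooth. Part 2 then follows from Ganatra's theorem that a non-empty smooth subcategory satisfies Abouzaid's criterion [Ga]; see also [PS, SS2].

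We argue by contradiction. For the rest of this section, assume that

> $m_L\ne0$, and no class in $\pi_2(X,L)$ has Maslov index 1 or 2.

### 4.2. Disc bubbling

Choose a generic compatible almost complex structure $J_L$. Simple $J_L$-spheres have expected dimension $-2$, so there are no non-constant spheres. Simple discs on $L$ of Maslov index $\mu$ form a manifold of dimension $\mu-1$. Thus they have $\mu\ge1$, and by our assumption $\mu\geq3$.

By Lazzarini's theorem [La], the homology class of a non-constant disc is a positive integer combination of classes of simple discs. So **every non-constant $J_L$-disc on $L$ has Maslov index at least 3.** (Charette [Cha] also uses such index restrictions in place of monotonicity.)

We take all perturbation data equal to $J_L$ along boundary components on $L$. At interior marked points and interior nodes we use an almost complex structure without spheres. Otherwise the data are generic, so all bubble-free solutions are regular.

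For a moduli problem, let $d$ denote its expected dimension, counting domain parameters and interior constraints, but before imposing boundary point constraints or dividing strips by translation. Sphere bubbles have Chern number zero. Hence:

> **(★)** If a Gromov limit contains $r$ non-constant disc bubbles, then deleting all bubbles leaves a possibly broken solution of total expected dimension at most $d-3r$. In particular, no disc bubbles occur when $d\le2$.

In the absence of disc bubbles, sphere bubbling has codimension two, exactly as in the construction of $\mathcal F(X)$.

### 4.3. Adding $L$ to the category

Let $\hat L=L$ if $L$ is orientable, and let $\hat L$ be the orientation double cover otherwise. Fix an orientation and a spin structure on the closed connected surface $\hat L$. We use Floer theory with boundary lifted to a cover and with local coefficients, as in [Ab2, Da].

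Let $\theta_a:\hat L\to\mathbb R/\mathbb Z$ be the phase of $\Omega$ on oriented tangent planes, and let $a\in H^1(\hat L;\mathbb Z)$ be its class. Then $2a$ is the pullback of $m_L$, so $a\neq0$. By Poincaré duality there is $b\in H^1(\hat L;\mathbb Z)$ with
$$a\smile b\neq0 .\tag{3}$$

Represent $b$ by a map $\theta_b:\hat L\to\mathbb R/\mathbb Z$. At each point of $\hat L$ choose real lifts of $\theta_a$ and $\theta_b$, with no continuity requirement. Every path $\gamma$ in $\hat L$ then has integer winding numbers $a(\gamma)$ and $b(\gamma)$, which are additive under concatenation.

Enlarge $\mathcal A_R$ to a category $\mathcal B$ by adding one object $\mathbf L$, as follows.

- Morphism spaces are free $R$-modules on Hamiltonian chords, where each endpoint on $L$ comes with a lift to $\hat L$. The chosen lifts of $\theta_a$ give each generator an integer degree.
- The operations count the usual rigid polygons, together with lifts to $\hat L$ of their boundary arcs on $L$ that match the generators. A polygon of topological energy $\lambda$ has weight
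$$\pm T^{\lambda}\prod_\gamma z^{a(\gamma)}w^{b(\gamma)},\tag{4}$$
where $\gamma$ runs over the lifted arcs.

The lifted boundary conditions are oriented and spin, so the signs are the usual ones. A polygon with output $y_0$ and inputs $y_i$ has Fredholm index
$$|y_0|-\sum_i|y_i|+2\sum_\gamma a(\gamma).$$
Since $\deg z=2$, the operations have their usual degrees. For given inputs and output the power of $z$ is fixed, so the sums converge in $R$ by Gromov compactness.

The moduli spaces that define the operations and units and prove their relations have $d\leq1$, or $d\le2$ in the case of strips. By (★) they have their usual compactifications. Thus $\mathcal B$ is an uncurved, cohomologically unital $A_\infty$-category over $R$, containing $\mathcal A_R$ as a full subcategory.

**Lemma 4.2.** *The object $\mathbf L$ is split-generated by $\mathcal A_R$.*

*Proof.* We apply Abouzaid's argument [Ab1]. It uses discs with one interior marked point, discs with two outputs, and annuli whose outer boundary lies on $L$ and carries one output. All boundary components on $L$ are arcs. We lift and weight them as in (4), which is compatible with gluing.

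Each of these moduli spaces has $d\le1$, so (★) excludes any additional boundary from discs on $L$. The Cardy relation [Ab1, Proposition 1.3] therefore holds. It says that
$$\mathcal{CO}\circ\mathcal{OC}:HH_*(\mathcal A_R)\to HF^*(\mathbf L,\mathbf L)$$
factors through the composition map
$$H^*\big(\mathcal B(-,\mathbf L)\otimes_{\mathcal A_R}\mathcal B(\mathbf L,-)\big)\longrightarrow HF^*(\mathbf L,\mathbf L).$$
By Theorem 4.1(2) and unitality of $\mathcal{CO}$, the identity of $\mathbf L$ lies in the image of the composition map. This implies split-generation [Ab1, Lemma 1.4]. ∎

### 4.4. Two extensions with non-zero product

Let $W$ be a local system of finitely generated free abelian groups on $\hat L$. Define a right $\mathcal B$-module $\mathcal Y_W$ by twisting the Yoneda module $\mathcal Y=\mathcal B(-,\mathbf L)$ by $W$. That is, tensor each generator with the fibre of $W$ at its final endpoint, and include in (4) parallel transport along the last boundary arc. This uses the same moduli spaces as before, and it is functorial and exact in $W$.

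For $c\in\{a,b\}$, let $W_c$ have fibre $\mathbb Z[\epsilon]/(\epsilon^2)$ and parallel transport $1+\epsilon\,c(\gamma)$. The sequence $0\to\mathbb Z\xrightarrow{\epsilon}W_c\to\mathbb Z\to0$ gives
$$0\to\mathcal Y\xrightarrow{\ \epsilon\ }\mathcal Y_{W_c}\to\mathcal Y\to0 .\tag{5}$$
Let $\kappa_c:\mathcal Y\to\mathcal Y[1]$ be the connecting morphism in $D(\mathcal B)$.

**Lemma 4.3.** *The composite $\kappa_a[1]\circ\kappa_b$ is non-zero in $D(\mathcal B)$.*

*Proof.* Put $CF(W)=\mathcal Y_W(\mathbf L)$. Evaluating (5) at $\mathbf L$ gives connecting homomorphisms $\Delta_c$ on $H^*CF(\mathbb Z)=HF^*(\mathbf L,\mathbf L)$. It suffices to prove $\Delta_a\Delta_b\ne0$.

Let $CM^j(W)$ be the Morse cochains of $\hat L$ of index $j$ with coefficients in $W\otimes R$. We write $\partial$ for both the Morse and the Floer differential. We use the following components of the Piunikhin–Salamon–Schwarz maps (see [Al]):
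$$\Phi^j:CM^j(W)\to CF(W)\quad(j=0,1),\qquad \Psi^j:CF(W)\to CM^j(W)\quad(j=1,2).$$

They count rigid solutions on a disc with one puncture and one boundary marked point, with boundary lifted to $\hat L$. The marked point is constrained to a stable or unstable manifold, of codimension $j$ for $\Phi^j$ and $2-j$ for $\Psi^j$. Solutions are weighted by energy and parallel transport, so the maps are natural in $W$. With the standard sign conventions, we claim that
$$\partial\Phi^0=\Phi^1\partial,\qquad \Psi^2\partial=\partial\Psi^1,\qquad \Psi^1\Phi^1=\mathrm{id}+\partial h+h'\partial\tag{6}$$
for some $h:CM^1\to CM^0$ and $h':CM^2\to CM^1$.

The definitions of the four maps and the first two identities involve only spaces with $d\le1$. By (★), the usual proofs apply.

The third identity uses discs with two distinct boundary marked points and a parameter $\rho\in[0,\infty]$. At $\rho=\infty$ the disc breaks into the domains of $\Phi$ and $\Psi$. At $\rho=0$ the equation is the unperturbed $J_L$-holomorphic one. The two point constraints have codimensions $(1,1)$ for the one-dimensional space, and $(1,2)$ or $(2,1)$ for the spaces defining $h$ and $h'$.

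In all three cases $d=3$, so the discs have Maslov index zero. At $\rho=0$ they are therefore constant. Constant discs are regular and contribute the identity.

Suppose a limit contained a disc bubble. By (★) there is exactly one, and the remaining solution lies in a space of dimension at most zero before the point constraints are imposed. The bubble can absorb at most one of the two marked points. So the remaining solution still meets the image in $L$ of a constraint of positive codimension. For generic data this is impossible. This proves (6).

Now let $1\in CM^0(\mathbb Z)$ be the unit cocycle. Lift it to $x\in CM^0(W_b)$ and write $\partial x=\epsilon\beta$. The cocycle $\beta$ represents $\pm b$. By naturality and the first identity in (6), $\Phi^0(1)$ is closed and
$$\Delta_b[\Phi^0(1)]=[\Phi^1\beta].$$

Next lift $\Phi^1\beta$ to $y\in CF(W_a)$ and write $\partial y=\epsilon y'$, so that $[y']=\Delta_a\Delta_b[\Phi^0(1)]$. The cochain $\Psi^1y$ lifts $\Psi^1\Phi^1\beta$, which is cohomologous to $\beta$. Also $\partial\Psi^1y=\epsilon\,\Psi^2y'$. The connecting homomorphism of $W_a$ in ordinary cohomology is cup product with $\pm a$. By (3),
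$$[\Psi^2y']=\pm\,a\smile b\neq0\quad\text{in }H^2(\hat L;R).$$
Since $\Psi^2$ sends coboundaries to coboundaries, $[y']\ne0$. ∎

### 4.5. The contradiction

Let $E$ and $E_c$ be the restrictions of $\mathcal Y$ and $\mathcal Y_{W_c}$ to $\mathcal A_R$.

**Lemma 4.4.** *The sequence $0\to E\to E_c\to E\to0$ splits over $\mathcal A_K$ when $c=a$, and over $\mathcal A$ when $c=b$.*

*Proof.* A polygon contributing to a structure map of $E$ has exactly one arc $\gamma$ on $L$. Its weight is
$$q=\pm T^\lambda z^{a(\gamma)}w^{b(\gamma)}.$$
Its weight in $E_c=E\oplus\epsilon E$ is $q\,(1+\epsilon c(\gamma))$.

Consider the derivations $D_a=z\,\partial/\partial z$ and $D_b=w\,\partial/\partial w$ of $R$, the second acting coefficientwise on Novikov series. We have $D_cq=c(\gamma)q$. So the structure constants of $E_c$ are obtained from those of $E$ by applying the ring homomorphism
$$1+\epsilon D_c:R\to R[\epsilon]/(\epsilon^2).$$

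Let $D_c$ act on $E$ by differentiating coefficients in the basis of chords. Then $x\mapsto x+\epsilon D_cx$ is a section of $E_c\to E$. It commutes with every module operation whose other inputs have coefficients killed by $D_c$. Since $D_a$ kills $K$ and $D_b$ kills $\Lambda$, this section is a strict homomorphism of $\mathcal A_K$-modules for $c=a$, and of $\mathcal A$-modules for $c=b$. ∎

By Lemma 4.4, the restriction of $\kappa_a$ vanishes in $D(\mathcal A_K)$, and that of $\kappa_b$ vanishes in $D(\mathcal A)$. Proposition 3.1 shows that $\kappa_a[1]\circ\kappa_b$ restricts to zero in $D(\mathcal A_R)$.

By Lemma 4.2, the restriction functor $D(\mathcal B)\to D(\mathcal A_R)$ is an equivalence. So $\kappa_a[1]\circ\kappa_b=0$ in $D(\mathcal B)$, contradicting Lemma 4.3. This proves Theorem B for the two model manifolds.

## 5. Proofs of Theorems B and C

Deforming $\omega$ through symplectic forms for which $L$ stays Lagrangian carries along the homotopy class of $\Omega$. It changes neither $m_L$ nor the Maslov index of any disc. The same holds for rescaling $\omega$.

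**Proof of Theorem B for K3 surfaces.** We follow the reduction of Entov and Verbitsky. Let $\omega_0$ be a Kähler form on a K3 surface whose class is orthogonal to a non-zero isotropic integral class and lies in no rational 2-plane. Their density theorem [EV, §1] says that the orbit of $\omega_0$ under orientation-preserving diffeomorphisms is $C^\infty$-dense among the forms of the same volume that are Kähler for some complex structure.

This applies to a generic ambient form $\omega_0$ on the mirror quartic. Its class is generic in a rational subspace of dimension 19, whose orthogonal lattice is the sum of a hyperbolic plane and $\langle4\rangle$.

Suppose $m_L\ne0$. Since $X$ is simply connected, $\mu_L$ is non-zero on $H_2(X,L)$. By Theorem A, $L$ is either non-orientable or nullhomologous. In both cases $H^2(X;\mathbb R)\to H^2(L;\mathbb R)$ is zero.

Rescale $\omega$ to have the volume of $\omega_0$, and choose $\omega'$ in the orbit of $\omega_0$ very close to $\omega$. The form $\omega'|_L$ is small and exact. So there is a small 1-form $\xi$ on $X$ such that $\omega''=\omega'-d\xi$ vanishes on $L$. The segment from $\omega$ to $\omega''$ consists of symplectic forms for which $L$ is Lagrangian. By Moser's theorem, $(X,\omega'')$ is symplectomorphic to $(X,\omega')$, and hence to the mirror quartic. Section 4 now applies. ∎

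**Proof of Theorem B for complex tori.** By averaging and Moser's theorem, we may assume that $\omega$ is translation invariant and $\Omega$ is constant.

The kernel of $H^2(X;\mathbb R)\to H^2(L;\mathbb R)$ is a rational subspace containing $[\omega]$. It has a basis represented by closed forms that vanish on $L$. So there is an arbitrarily small closed form $\eta$ with $\eta|_L=0$ and $[\omega+\eta]$ rational. By Moser's theorem, $\omega+\eta$ is isotopic to its translation-invariant average. We may therefore assume that $\omega$ is also rational.

A rational symplectic vector space has a rational symplectic basis. Hence a finite cover of $X$ is, up to scale, the standard $T^4$. Let $L'$ be a component of the preimage of $L$. The class $m_{L'}$ is the pullback of $m_L$ under a finite covering, so it is non-zero. By Section 4, $L'$ bounds a disc of Maslov index 1 or 2. Its projection to $X$ has the same index. ∎

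**Proof of Theorem C.** If $L$ is orientable and $[L]\neq0$, then Theorem A gives $N_L=0$, because $H_2(X;\mathbb Z)$ is torsion-free.

If $L$ is orientable and $[L]=0$, then $\chi(L)=0$, so $L$ is a torus. By Smirnov's statement (2), or by [EV], $m_L\neq0$. Theorem B shows that $N_L$ divides 2. As $N_L$ is even, $N_L=2$.

If $L$ is non-orientable, then $m_L\equiv w_1(L)\ne0\pmod2$, so $N_L$ is odd. Theorem B gives $N_L=1$. ∎

**Proof of Corollary D.** If $[L]=0$, then $N_L=2$, which means that $\alpha_L$ is primitive. If $[L]\neq0$, then $\alpha_L=0$, and $[L]$ is primitive by [EV, Theorem 1.1]. ∎

Theorems A and B also combine in the 4-torus.

**Corollary E.** *In a complex 2-torus with any Kähler form, every orientable Lagrangian of genus at least two has $m_L=0$, and so admits a grading.*

*Proof.* By Theorem A every disc has Maslov index zero. Apply Theorem B. ∎
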